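# A CUBIC SUPERCONFORMAL ACTION FOR THE SPINNING MEMBRANE AND THE SPINNING D2-BRANE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

It has been argued that a polynomial spinning membrane action without curvature terms must break $S$-supersymmetry and conformal boosts. We show that neither symmetry has to be given up. We construct an action, cubic in the membrane coordinates and one unconstrained auxiliary spinor superfield, which has the full local $3D$ superconformal invariance off shell and is Poincaré invariant in the target space. It contains no curvature and no derivative of the gravitino. Its bosonic sector has a single nondegenerate branch, the Dirac-Nambu-Goto membrane. To all orders in the fermions, the field equations leave free Cauchy data for $D-3$ bosons and $D-3$ Majorana fermions, so that no constraint like $\bar\chi\chi=0$ arises. The cubic action is unique for this field content, and no Weyl invariant membrane action with algebraic auxiliary fields has lower degree. The same construction gives a cubic super-Weyl invariant action whose bosonic sector is the Dirac-Born-Infeld action, which answers a question of Brinne, Hjelmeland and Lindström.

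## I. INTRODUCTION

A spinning membrane is an extension of the Dirac-Nambu-Goto (DNG) membrane with local supersymmetry on the world volume. The first attempt, by Howe and Tucker [1], started from the action with an auxiliary metric and a cosmological term. In ordinary $3D$ supergravity the cosmological term requires an Einstein-Hilbert term, and then the metric is no longer auxiliary.

Bergshoeff, Sezgin and Townsend [2] turned this difficulty into a no-go theorem within the Poincaré tensor calculus of Uematsu [3]. Tseytlin and Wang [4] have recently reviewed the coupling of scalar multiplets to supergravity. They conclude that the Howe-Tucker action has no locally supersymmetric extension with an algebraic, unconstrained metric and gravitino.

Two ways around the theorem have been proposed. Lindström and Roček [5] found a super-Weyl invariant spinning membrane. Their Lagrangian contains square roots and inverse square roots of the kinetic term. Brinne, Hjelmeland and Lindström [6] added a Born-Infeld field. Their actions have either super-Weyl invariance or the right bosonic limit, and they left open whether one can have both.

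Castro [7] asked for an action meeting three requirements:

1. It is polynomial in the fields.
2. It has neither curvature terms nor gravitino kinetic terms.
3. Supersymmetry is linearly realized, and the auxiliary field equations do not constrain the physical fields.

His proposal is based on the quartic Dolan-Tchrakian action [8]. It breaks $S$-supersymmetry and the conformal boosts $K$, and it relies on a modified $Q$-transformation. It also contains a coupling multiplet that is fixed by a supplementary condition and is not varied. He concluded that the three requirements force the breaking of $S$ and $K$, and that Poincaré supersymmetry can be had only with nonpolynomial actions.

We show that the requirements can be met with no symmetry broken. Let $X$ be the coordinate superfields, let $\chi_\alpha={\cal D}_\alpha X$, and let $\Theta_\alpha$ be an unconstrained spinor superfield. The action is

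$$
I=\frac{iT}{2}\int d^3x\,d^2\theta\,E\,\Big[\Theta^\alpha\,\chi^\beta\cdot\big(2{\cal D}_\alpha\chi_\beta-{\cal D}_\beta\chi_\alpha\big)+\tfrac12\,\Theta^\alpha\Theta_\alpha\,{\cal D}^\beta\Theta_\beta\Big].
\tag{1-1}
$$

Every field is varied, and the transformation laws are the standard ones. The multiplet $\Theta_\alpha$ lies outside the field content considered in [2,4], which is why their conclusions do not apply.

Several ingredients come from earlier work. The spinor $\chi^\beta\cdot{\cal D}_{\alpha\beta}X$, which is part of the first term, appears in [5]. Supersymmetrizing a cosmological term with the square of a spinor superfield is an idea from Goldstino models [13,10]. Here the would-be Goldstino turns out to be a composite of the membrane fields. The passage to the D2-brane uses the scalar-vector duality of [14], and the supergeometry is that of [9-12]. What is new is the action (1-1), its Born-Infeld extension, and the properties proved below.

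Section II recalls the bosonic action, the supergeometry and the origin of the obstruction. In 3.1 we prove superconformal invariance, and in 3.2 the absence of curvature terms. The auxiliary fields are eliminated in 3.3 for the bosonic sector and in 3.4 to all orders in the fermions. Uniqueness and minimality are shown in 3.5. Section IV treats the D2-brane. Appendix A contains the spinor algebra.

Our conventions are those of [9,10]. The indices $m,n$ are curved, $a,b$ are flat with signature $(-,+,+)$, and $\alpha,\beta$ are spinorial. The target is Minkowski space of dimension $D\ge4$. Its indices are suppressed and a dot denotes its scalar product. We write

$$
\psi^\alpha=\varepsilon^{\alpha\beta}\psi_\beta,\qquad \psi_\alpha=\varepsilon_{\alpha\beta}\psi^\beta,\qquad \varepsilon^{12}=-\varepsilon_{12}=1,
$$

$$
\psi\chi=\psi^\alpha\chi_\alpha,\qquad \psi\gamma^a\chi=\psi^\alpha(\gamma^a)_\alpha{}^\beta\chi_\beta .
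$$

For a vector, $v_{\alpha\beta}=v_a(\gamma^a)_{\alpha\beta}$ is symmetric, and $\not{v}$ is the matrix $v_\alpha{}^\beta$. A vertical bar means evaluation at $\theta=0$. As usual, "polynomial" allows factors of $e=\det e_m{}^a$ and of $e_a{}^m$. The degree is counted in the matter fields.

## II. THE BOSONIC ACTION AND THE OBSTRUCTION

### 2.1 The Weyl Covariant Howe-Tucker Action

Replace the metric in the Howe-Tucker Lagrangian by $\Phi^2g_{mn}$, where $\Phi>0$ is a scalar of Weyl weight one. The result is

$$
L_{HT}=-\frac T2\,e\,\big(\Phi\,\partial^aX\cdot\partial_aX-\Phi^3\big).
\tag{2-1}
$$

The coordinates have weight zero, so target translations are a symmetry. The metric equation gives $\Phi^2g_{mn}=G_{mn}\equiv\partial_mX\cdot\partial_nX$, and (2-1) becomes

$$
L_{DNG}=-T\sqrt{-\det G_{mn}} .
\tag{2-2}
$$

We shall supersymmetrize (2-1). As with any Weyl compensator, the locus $\Phi=0$ describes a degenerate metric, and we take $\Phi>0$ throughout.

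### 2.2 Conformal Supergravity in Superspace

We use the following standard results, collected in sections 2.1 and 2.2 of [10]. The covariant derivatives obey

$$
\{{\cal D}_\alpha,{\cal D}_\beta\}=2i{\cal D}_{\alpha\beta}-4i{\cal S}M_{\alpha\beta},\qquad M_{\alpha\beta}\Psi_\gamma=\varepsilon_{\gamma(\alpha}\Psi_{\beta)},
\tag{2-3a}
$$

and, on a scalar,

$$
[{\cal D}_a,{\cal D}_\beta]X={\cal S}\,(\gamma_a)_\beta{}^\gamma{\cal D}_\gamma X .
\tag{2-3b}
$$

A super-Weyl transformation, with an arbitrary real superfield parameter $\sigma$, acts as

$$
\delta{\cal D}_\alpha=\tfrac12\sigma{\cal D}_\alpha+({\cal D}^\beta\sigma)M_{\alpha\beta},\qquad 
\delta{\cal S}=\sigma{\cal S}-\tfrac i4{\cal D}^2\sigma,\qquad \delta E=-2\sigma E .
\tag{2-4}
$$

A superfield $U$ is primary of weight $w$ if $\delta U=w\sigma U$. If ${\cal L}$ is a real scalar primary of weight two, then $i\int d^3x\,d^2\theta\,E\,{\cal L}$ is locally supersymmetric and super-Weyl invariant.

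The component $\sigma|$ generates dilatations. The component ${\cal D}_\alpha\sigma|$ generates $S$-supersymmetry, which shifts the gravitino by $\gamma_a\eta$. We use ${\cal D}^2\sigma|$ to set ${\cal S}|=0$. The remaining fields are the dreibein and the gravitino $\psi_m{}^\alpha=2E_m{}^\alpha|$.

This geometry is the gauge $b_m=0$ of the superconformal gauge theory [12], where $b_m$ is the gauge field of dilatations. A super-Weyl invariant action is therefore invariant under $Q$, $S$, $K$ and dilatations separately. In particular, $b_m$ decouples from it.

With ${\cal S}|=0$, the component Lagrangian is given by eq. (2.25) of [11]:

$$
L=-\frac i4\,e\,\Big\{{\cal D}^2-i(\gamma^a)^{\alpha\beta}\psi_{a\alpha}{\cal D}_\beta-\tfrac12\varepsilon^{abc}(\gamma_a)_{\alpha\beta}\psi_b{}^\alpha\psi_c{}^\beta\Big\}{\cal L}\,\Big| .
\tag{2-5}
$$

The coefficients of the last two terms will play no role.

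### 2.3 Why a Scalar Multiplet Fails

The obvious way to supersymmetrize (2-1) is to make $\Phi$ the lowest component of a scalar primary $\Sigma$ of weight one, with ${\cal L}\propto i\Sigma\,\chi^\alpha\cdot\chi_\alpha$. The field ${\cal D}^2\Sigma|$ then occurs only as a multiplier of $\chi^\alpha\cdot\chi_\alpha$ and sets it to zero. This is the constraint $\bar\chi\chi=0$ discussed in [7].

Adding the potential $\Sigma^2$ does not produce the term $\Phi^3$. It gives the equation $\Sigma\propto\chi^\alpha\cdot\chi_\alpha$, which makes $\Phi$ vanish together with the fermions.

We shall instead place $\Phi$ at order $\theta$ in a spinor superfield. Its bosonic partner is then a vector of the same weight, and this vector can enter the action quadratically.

## III. THE SUPERCONFORMAL SPINNING MEMBRANE

### 3.1 The Action and its Invariance

Let $\Psi_\alpha$ be a set of imaginary anticommuting spinor primaries of weight $\frac12$, taking values in a space with a symmetric scalar product. Put $\Psi^2=\Psi^\alpha\cdot\Psi_\alpha$. The construction rests on the following fact.

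**Lemma.** *The bilinear*

$$
\Lambda_\alpha(\Psi)=\Psi^\beta\cdot\big(2{\cal D}_\alpha\Psi_\beta-{\cal D}_\beta\Psi_\alpha\big)
\tag{3-1}
$$

*is primary of weight $\frac32$.*

*Proof.* Write $s_\alpha={\cal D}_\alpha\sigma$. From (2-3a), (2-4) and (A-1),

$$
\begin{aligned}
\delta({\cal D}_\alpha\Psi_\beta)&=\sigma{\cal D}_\alpha\Psi_\beta+\tfrac12s_\alpha\Psi_\beta+\tfrac12\big(\varepsilon_{\beta\alpha}s^\gamma\Psi_\gamma+s_\beta\Psi_\alpha\big)\\
&=\sigma{\cal D}_\alpha\Psi_\beta+s_\beta\Psi_\alpha .
\end{aligned}
\tag{3-2}
$$

Let $P_\alpha=\Psi^\beta\cdot{\cal D}_\alpha\Psi_\beta$ and $P'_\alpha=\Psi^\beta\cdot{\cal D}_\beta\Psi_\alpha$. Since $\Psi^\beta\cdot\Psi_\alpha=\frac12\delta^\beta_\alpha\Psi^2$,

$$
\delta P_\alpha=\tfrac32\sigma P_\alpha-\tfrac12s_\alpha\Psi^2,\qquad 
\delta P'_\alpha=\tfrac32\sigma P'_\alpha-s_\alpha\Psi^2 .
\tag{3-3}
$$

The inhomogeneous terms cancel in $2P_\alpha-P'_\alpha$. ∎

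Decompose the derivative of $\Psi$ into a real vector and a real scalar:

$$
{\cal D}_\alpha\Psi_\beta=i\,(v_{\alpha\beta}+\varepsilon_{\alpha\beta}f).
\tag{3-4}
$$

Then

$$
{\cal D}_\alpha\Psi^\beta=i(\not{v}-f)_\alpha{}^\beta,\qquad 
\Lambda^\alpha(\Psi)=i\,\Psi^\beta\cdot(\not{v}+3f)_\beta{}^\alpha .
\tag{3-5}
$$

We apply this to two spinors. The first is $\chi_\alpha={\cal D}_\alpha X$, which is primary of weight $\frac12$ because $X$ is a scalar of weight zero. For it we write $(v_a,f)=({\cal D}_aX,F)$. The second is a single unconstrained primary $\Theta_\alpha$ of weight $\frac12$, for which we write $(v_a,f)=(V_a,\Phi)$.

By (3-5), $\Theta^\alpha\Lambda_\alpha(\Theta)=3i\Phi\,\Theta^2$, and by (3-4), ${\cal D}^\alpha\Theta_\alpha=2i\Phi$. Hence (1-1) is $I=i\int d^3x\,d^2\theta\,E\,{\cal L}$ with

$$
{\cal L}=\frac T2\,\Theta^\alpha\Big[\Lambda_\alpha(\chi)+\tfrac13\Lambda_\alpha(\Theta)\Big]
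=\frac T2\Big[\Theta^\alpha\Lambda_\alpha(\chi)+i\Phi\,\Theta^2\Big].
\tag{3-6}
$$

By the Lemma this is a real scalar primary of weight two. It contains $X$ only through derivatives. We have therefore proved:

**Theorem 1.** *The action (1-1) is invariant under target Poincaré transformations and under the full local superconformal group, including $Q$, $S$ and $K$ separately.*

The gauge transformations are superdiffeomorphisms, local Lorentz transformations and (2-4). They act linearly on the unconstrained superfields $X$ and $\Theta$, and their algebra closes without the field equations. In particular, (1-1) is also an invariant of Poincaré supergravity, independent of the auxiliary field ${\cal S}|$.

### 3.2 Components and the Absence of Curvature Terms

We denote $X,\chi,F,\Phi,V_a$ and their lowest components by the same letters, and set $\vartheta_\alpha=\Theta_\alpha|$. Let $\nabla_a$ be the torsion-free covariant derivative on the world volume.

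**Theorem 2.** *Up to a total derivative, and before fixing $Q$, $S$ or dilatations, the component Lagrangian is a polynomial containing no Riemann tensor and no derivative of $\psi_a$, $F$, $\Phi$, $V_a$ or ${\cal D}^2\Theta|$. The only derivatives in it are $\partial_aX$, $\nabla_a\chi$ and $\nabla_a\vartheta$, and each term has at most one factor of the last two kinds.*

*Proof.* Apply (2-5) and the algebra of covariant derivatives. The result is $e$ times a Lorentz invariant polynomial in the matter components, the gravitino, the Riemann tensor and their $\nabla$-derivatives. Each term has weight three under constant Weyl rescalings and contains exactly three matter fields. The weights are:

| Object | Weight |
|---|---|
| $\chi,\ \vartheta,\ \psi_a$ | $1/2$ |
| $\partial_aX,\ F,\ \Phi,\ V_a,\ \nabla_a$ | $1$ |
| lowest component of ${\cal D}^2\Theta$ | $3/2$ |
| Riemann tensor | $2$ |

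The three matter fields account for weight at least $\frac32$. This leaves no room for a Riemann tensor, and room for at most one $\nabla$.

In a term containing $\nabla$, the fields have total weight two. They are either three of the fermions $\chi,\vartheta$ and one gravitino, or two of these fermions and one boson of weight one. If $\nabla$ acts on the gravitino or on the boson, one integration by parts moves it onto $\chi$ and $\vartheta$. ∎

The dreibein is thus differentiated only inside the spin connection of the fermions, as in the proposal of [1].

We now give the Lagrangian explicitly. Appendix A shows that, at $\theta=0$,

$$
{\cal D}_\gamma\Lambda^\alpha(\chi)=-(\Omega+\not{N})_\gamma{}^\alpha,
\tag{3-7}
$$

where

$$
\Omega={\cal D}^aX\cdot{\cal D}_aX-3F\cdot F+2i\,\chi\cdot\gamma^a{\cal D}_a\chi,
\tag{3-8a}
$$

$$
N_a=2F\cdot{\cal D}_aX+i\,\chi\cdot{\cal D}_a\chi+i\,\chi\cdot\gamma_a\gamma^b{\cal D}_b\chi .
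\tag{3-8b}
$$

The supercovariant derivatives are

$$
{\cal D}_aX=\partial_aX-\tfrac12\psi_a\chi,\qquad 
{\cal D}_a\chi=\hat\nabla_a\chi+\tfrac i2\big(\gamma^b{\cal D}_bX+F\big)\psi_a ,
\tag{3-9}
$$

where $\hat\nabla$ includes the usual torsion bilinear in the gravitino.

Under $Q$-supersymmetry,

$$
\delta\vartheta^\alpha=\epsilon^\gamma{\cal D}_\gamma\Theta^\alpha|=i\epsilon^\gamma(\not{V}-\Phi)_\gamma{}^\alpha .
\tag{3-10}
$$

So $\vartheta=0$ is an algebraic gauge condition wherever $V^aV_a\neq\Phi^2$. Section 3.3 shows that this inequality holds on every solution with $\Phi>0$.

In this gauge ${\cal L}|=0$, and ${\cal D}_\gamma{\cal L}|$ is proportional to $\Lambda_\alpha\equiv\Lambda_\alpha(\chi)$. Also,

$$
{\cal D}^2{\cal L}|=\frac T2\Big[{\cal D}^2\Theta^\alpha\Lambda_\alpha-2{\cal D}^\gamma\Theta^\alpha{\cal D}_\gamma\Lambda_\alpha-2i\Phi\,{\cal D}^\gamma\Theta^\alpha{\cal D}_\gamma\Theta_\alpha\Big].
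$$

By (A-3),

$$
{\cal D}^\gamma\Theta^\alpha{\cal D}_\gamma\Lambda_\alpha=2i(\Phi\Omega+V^aN_a),\qquad 
{\cal D}^\gamma\Theta^\alpha{\cal D}_\gamma\Theta_\alpha=2(V^aV_a-\Phi^2).
$$

The gravitino term of (2-5) is absorbed by defining $\rho^\alpha=\frac i4{\cal D}^2\Theta^\alpha|+O(\psi)$. The complete Lagrangian in the gauge $\vartheta=0$ is then

$$
L=-\frac T2\,e\,\Big[\Phi\,\Omega+\Phi\,(V^aV_a-\Phi^2)+V^aN_a+i\,\chi\cdot(\gamma^a{\cal D}_aX+3F)\rho\Big].
\tag{3-11}
$$

The field $\vartheta$ is not an independent Goldstino. Varying $\Theta$ in (3-6) gives

$$
\Lambda_\alpha(\chi)+i\big[(3\Phi-\not{V})\Theta\big]_\alpha=0 .
\tag{3-12}
$$

The lowest component of (3-12) is the equation of the auxiliary fermion ${\cal D}^2\Theta|$. It determines $\vartheta$ and places no condition on $\chi$. The equation $\Lambda_\alpha=0$ that follows from (3-11) only expresses the choice of gauge.

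### 3.3 The Bosonic Sector

Setting the fermions to zero gives

$$
L_B=-\frac T2\,e\,\Big[\Phi\big(\partial^aX\cdot\partial_aX-3F\cdot F+V^aV_a-\Phi^2\big)+2V^aF\cdot\partial_aX\Big].
\tag{3-13}
$$

**Theorem 3.** *For $\Phi>0$, the equations of $F$, $V_a$, $\Phi$ and $e_m{}^a$ are equivalent to*

$$
F=0,\qquad V_a=0,\qquad \Phi^2g_{mn}=G_{mn}.
\tag{3-14}
$$

*On these equations $L_B=L_{DNG}$.*

*Proof.* Weyl invariance makes the $\Phi$ equation a consequence of the others, and it lets us set $\Phi=1$. The $F$ equation gives $F=\frac13V^a\partial_aX$. With $G_{ab}=\partial_aX\cdot\partial_bX$, the bracket in (3-13) becomes

$$
C=G^a{}_a-1+V^aV_a+\tfrac13V^aG_{ab}V^b .
$$

The equations of $V_a$ and of the dreibein are

$$
G_{ab}V^b=-3V_a,\qquad 2G_{ab}+\tfrac23V_aG_{bc}V^c=C\,\eta_{ab}.
\tag{3-15}
$$

The first gives $C=G^a{}_a-1$ and turns the second into

$$
G_{ab}=V_aV_b+\tfrac12C\,\eta_{ab}.
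\tag{3-16}
$$

The trace of (3-16) gives $C=2-2V^aV_a$. Contracting (3-16) with $V^b$ then gives $G_{ab}V^b=V_a$. Comparison with (3-15) forces $V_a=0$.

Hence $F=0$, $C=2$, $G_{ab}=\eta_{ab}$ and $L_B=-Te=L_{DNG}$. Conversely, these values solve (3-15). ∎

There is only one branch. For the Dolan-Tchrakian action, elimination of the metric gives two branches, with tensions of opposite sign [7,8].

### 3.4 Elimination of the Auxiliary Fields

The constraint of section 2.3 is invisible both in the bosonic sector and in the linearized equations. To exclude constraints of this kind we need a statement to all orders in the fermions.

As usual, classical fields take values in a Grassmann algebra with an arbitrary finite number of generators. The part of Grassmann degree zero solves the bosonic equations. By Theorem 3 it is, in the gauge $\Phi=1$, a timelike DNG solution $\bar X$ with its induced metric and with $F=V_a=0$. We fix a spin structure and a frame for this background.

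Impose the gauge conditions

$$
\vartheta=0,\qquad \gamma^a\psi_a=0,\qquad \Phi=1,\qquad y\cdot\partial_m\bar X=0,
\tag{3-17}
$$

where $y=X-\bar X$, and take the deviation of the dreibein from the background to be symmetric. These conditions fix, in order, $Q$, $S$, dilatations, diffeomorphisms and Lorentz rotations.

Each of these transformations shifts its own condition by an invertible algebraic map and preserves the conditions listed before it. The gauge can therefore be reached, degree by degree, in finitely many steps. For the same reason the Noether identities, used in the reverse order, imply the equations dropped by gauge fixing. No equation is lost in working with (3-11).

Let $\chi^\perp$ be the part of $\chi$ normal to $\bar X$, and put $\chi_a=\partial_a\bar X\cdot\chi$.

**Theorem 4.** *Let the world volume $\bar X$ be globally hyperbolic. On a smooth spacelike Cauchy surface, prescribe arbitrary smooth nilpotent even data for $y$ and its time derivative, and arbitrary smooth odd data for $\chi^\perp$. Then the full field equations of (1-1) have exactly one solution with these data in the above gauge. All other fields are local functions of $y$, $\chi^\perp$ and their derivatives.*

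*Proof.* Use $k_{mn}=g_{mn}-\partial_mX\cdot\partial_nX$ as a variable in place of the metric. We first expand (3-11) to second order about the background.

For the metric,

$$
\sqrt{-g}\,(g^{mn}G_{mn}-1)=\sqrt{-G}\,\Big[2+\tfrac12k^{ab}k_{ab}-\tfrac14(k^a{}_a)^2+O(k^3)\Big].
$$

By (3-8a) and (3-9), the gravitino enters $\Omega$ at second order only through

$$
-\chi_b(\eta^{ab}+\gamma^a\gamma^b)\psi_a=-\chi_b(3\eta^{ab}-\gamma^b\gamma^a)\psi_a .
$$

This vanishes for $\psi_a=\gamma_a\eta$, as $S$-invariance requires. In our gauge it equals $-3\chi_a\psi^a$. The $\gamma$-traceless gravitino and $\rho$ combine into one unconstrained vector-spinor

$$
\xi^a=i\gamma^a\rho-3\psi^a .
$$

The quadratic Lagrangian is

$$
\begin{aligned}
L^{(2)}=L^{(2)}_{DNG}(y)-\frac T2\,\bar e\,\Big[&\tfrac12k^{ab}k_{ab}-\tfrac14(k^a{}_a)^2-3\big(F-\tfrac13V^a\partial_a\bar X\big)^2+\tfrac43V^aV_a\\
&+2i\,\chi\cdot\gamma^a\nabla_a\chi+\chi_a\xi^a\Big].
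\end{aligned}
\tag{3-18}
$$

Let $\varphi=(y,k,F,V,\chi,\xi)$, and let $\mathbb L$ be the Euler-Lagrange operator of (3-18). The exact equations read $\mathbb L\varphi=J(\varphi)$, where $J$ is local and at least quadratic in $\varphi$. Every component of $\varphi$ has positive Grassmann degree. The part of degree $n$ is therefore

$$
\mathbb L\varphi_n=j_n,
\tag{3-19}
$$

with $j_n$ depending only on $\varphi_1,\dots,\varphi_{n-1}$. It suffices to show that (3-19) has a unique solution for every smooth source and every choice of data. We write $j$ generically for the components of the source.

(a) The $k$ equation is $k_{ab}-\frac12\eta_{ab}k^c{}_c=j_{ab}$. Its unique solution is $k_{ab}=j_{ab}-\eta_{ab}j^c{}_c$.

(b) The quadratic form in $(F,V)$ is nondegenerate, so these fields are determined algebraically.

(c) The $\xi$ equation is $\chi_a=j_a$. It determines the tangential part of $\chi$.

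(d) Let $B_{ab}=\nabla_a\partial_b\bar X$ be the second fundamental form and $\nabla^\perp$ the normal connection. The $y$ equation is the Jacobi equation

$$
\nabla^{\perp a}\nabla^\perp_ay+B^{ab}(B_{ab}\cdot y)=j .
\tag{3-20}
$$

(e) The $\chi$ equation is

$$
4i\gamma^a\nabla_a\chi+\xi^a\partial_a\bar X=j .
\tag{3-21}
$$

Its normal part is $4i\gamma^a\nabla^\perp_a\chi^\perp=j^\perp-4iB_{ab}\gamma^a\chi^b$. This is a Dirac equation whose source is known from (c). Its tangential part then determines $\xi^a$, and hence $\psi_a$ and $\rho$.

The only differential equations to be solved are the wave equation (3-20) and the Dirac equation in (e). On a globally hyperbolic manifold, normally hyperbolic equations and symmetric hyperbolic systems have a unique smooth solution for arbitrary smooth sources and Cauchy data [15]. Equation (3-20) is of the first kind. The Dirac equation is of the second, because the normal bundle has a positive definite metric.

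Induction on $n$ gives existence and uniqueness, and it ends after finitely many steps. Iterating only (a), (b), (c) and the tangential part of (e) expresses the other fields locally in terms of $y$ and $\chi^\perp$. ∎

The first terms of the solution show what has happened to the old constraint. At degree one, $\chi$ is normal and (3-21) gives $\xi_a=4i\gamma^bB_{ab}\cdot\chi$. This is $\gamma$-traceless because $B^a{}_a=0$. Thus

$$
\rho=0,\qquad \psi_a=-\tfrac{4i}3\gamma^bB_{ab}\cdot\chi .
$$

At degree two, the $F$ and $V$ equations of (3-11) become

$$
F=\tfrac13V^a\partial_a\bar X,\qquad 2V_a+2F\cdot\partial_a\bar X+\tfrac i2\partial_a(\chi^\alpha\cdot\chi_\alpha)=0,
$$

so that

$$
V_a=-\tfrac{3i}{16}\,\partial_a(\chi^\alpha\cdot\chi_\alpha).
\tag{3-22}
$$

The bilinear that had to vanish in section 2.3 is now unrestricted. It only fixes the value of an auxiliary field.

For a flat membrane, (3-18) reduces after elimination to

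$$
L^{(2)}=-T\Big(\tfrac12\partial^ay\cdot\partial_ay+i\,\chi^\perp\cdot\gamma^a\partial_a\chi^\perp\Big).
\tag{3-23}
$$

This describes $D-3$ massless scalars and $D-3$ massless Majorana fermions, with a positive definite metric on field space. The timelike component of $\chi$ has been removed, and the spectrum contains no ghost.

### 3.5 Uniqueness and Minimal Degree

**Theorem 5.** *(i) Let ${\cal L}$ be a covariant Lagrangian, trilinear in $\chi$, $\Theta$ and their derivatives and polynomial in the torsion. Suppose that its action is super-Weyl and target Lorentz invariant, and that its bosonic sector describes a timelike membrane with $\Phi\ne0$. Then the action is (1-1), up to the value of $T$ and a rescaling of $\Theta$.*

*(ii) Let $e\,{\cal P}(\partial_aX,u)$ be a Weyl and target Poincaré invariant bosonic Lagrangian, where $X$ has weight zero and $u$ is a finite set of undifferentiated auxiliary tensor fields with definite Weyl weights. If ${\cal P}$ is a polynomial of degree at most two, it vanishes on the $u$ equations. It therefore cannot reproduce $L_{DNG}$.*

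*Proof.* (i) The three spinors have total weight $\frac32$ and ${\cal L}$ has weight two. There is thus exactly one further ${\cal D}_\alpha$ and no torsion. For $D\ge4$, target Lorentz invariance excludes terms with one or three factors of $\chi$.

In a term with two factors of $\chi$ we can integrate the derivative off $\Theta$. The product of three doublets contains the doublet twice, so the term is a combination of $\Theta^\alpha P_\alpha$ and $\Theta^\alpha P'_\alpha$. Since $\Theta$ is arbitrary, (3-3) allows only $\Theta^\alpha\Lambda_\alpha(\chi)$. The only term with three factors of $\Theta$ is $\Phi\Theta^2$. Hence

$$
{\cal L}=a\,\Theta^\alpha\Lambda_\alpha(\chi)+ib\,\Phi\,\Theta^2,\qquad a\ne0 .
$$

If $b=0$, the $V$ and dreibein equations give $G_{ab}V^b=0$ and $2G_{ab}=G^c{}_c\,\eta_{ab}$, so $G_{ab}=0$. If $b\ne0$, the proof of Theorem 3 applies with $G_{ab}$ replaced by $(a/b)G_{ab}$, and gives $aG_{mn}=b\,\Phi^2g_{mn}$. A timelike world volume thus requires $ab>0$. A real rescaling of $\Theta$ then makes $a=b>0$.

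(ii) Split $u$ into target singlets $u_0$ and fields $u_1$ in nontrivial representations, and write $v=\partial_aX$. Lorentz invariance gives ${\cal P}={\cal P}_0(u_0)+{\cal P}_1(v,u_1)$, with ${\cal P}_1$ homogeneous of degree two.

Both parts have Weyl weight three. On the $u$ equations, Euler's identity for the weights gives

$$
3{\cal P}_0=0,\qquad 3{\cal P}_1=v\,\frac{\partial{\cal P}_1}{\partial v}.
$$

Euler's identity for the degree gives $2{\cal P}_1=v\,\partial{\cal P}_1/\partial v$. Hence ${\cal P}=0$. ∎

## IV. THE SPINNING D2-BRANE

An Abelian vector multiplet is described by an unconstrained spinor potential $\Gamma_\alpha$. Its field strength

$$
W_\alpha(\Gamma)\propto\tfrac i2{\cal D}^\beta{\cal D}_\alpha\Gamma_\beta+2{\cal S}\Gamma_\alpha
$$

is primary of weight $\frac32$, obeys ${\cal D}^\alpha W_\alpha=0$, and determines the whole field strength two-form [9,10]. Let ${\cal F}_{mn}$ be the Maxwell field strength. We normalize the real spinor $W_\alpha$ so that, with the fermions set to zero,

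$$
{\cal D}_\alpha W_\beta|=w_{\alpha\beta},\qquad w^a=\tfrac12\varepsilon^{abc}{\cal F}_{bc}.
$$

Introduce a second unconstrained imaginary spinor primary $\Upsilon_\alpha$ of weight $\frac12$, and take

$$
{\cal L}_{D2}=\frac T2\,\Theta^\alpha\Big[\Lambda_\alpha(\chi)+\Lambda_\alpha(\Upsilon)+\tfrac13\Lambda_\alpha(\Theta)\Big]+T\,\Upsilon^\alpha W_\alpha .
\tag{4-1}
$$

**Theorem 6.** *The action built from (4-1) has degree three, is fully superconformal, and contains no curvature and no derivative of the gravitino. For $G_{mn}$ Lorentzian and $-\det(G+{\cal F})>0$, elimination of the auxiliary fields from its bosonic sector gives*

$$
L_{DBI}=-T\sqrt{-\det(G_{mn}+{\cal F}_{mn})}.
\tag{4-2}
$$

*With the fermions included, its field equations are locally equivalent to those of (1-1) in $D+1$ dimensions.*

*Proof.* Invariance follows from the Lemma, since $\Upsilon^\alpha W_\alpha$ is also primary of weight two.

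The proof of Theorem 2 applies unchanged to the trilinear terms. In the bilinear term the matter fields have weight at least two. The remaining weight is at most one, which is too little for a Riemann tensor or for $\nabla_a\psi_b$.

Let $h_a$ be the vector part of ${\cal D}_\alpha\Upsilon_\beta$, defined as in (3-4). By (A-4), the bosonic part of the trilinear terms is (3-13) with one extra spacelike target direction, in which $h_a$ takes the place of $\partial_aX$. By (2-5) and (A-3), the last term contributes $Te\,h_aw^a$. At fixed $h_m$ and ${\cal F}_{mn}$ this is independent of the dreibein.

The proof of Theorem 3 never used the fact that $\partial_aX$ is a gradient. It therefore gives

$$
\begin{aligned}
L&=-T\sqrt{-\det(G_{mn}+h_mh_n)}+Te\,h_mw^m\\
&=-T\sqrt{-G}\,\Big(\sqrt{1+h^2}-h_mq^m\Big),
\end{aligned}
\tag{4-3}
$$

where $q^m=e\,w^m/\sqrt{-G}$, and indices are now contracted with $G_{mn}$.

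The remaining step is the Legendre transformation familiar from [14]. The $h$ equation is $h^m=q^m\sqrt{1+h^2}$. For $q^2<1$ its unique solution is $h^m=q^m/\sqrt{1-q^2}$, and then

$$
L=-T\sqrt{-G}\,\sqrt{1-q^2}.
$$

In three dimensions $\det(G+{\cal F})=(1-q^2)\det G$, which gives (4-2). On this solution $1+h^2=(1-q^2)^{-1}>0$. So $G_{mn}+h_mh_n$ is Lorentzian, as the use of Theorem 3 requires.

For the last statement, let $I_0[X,\Upsilon,\Theta]$ be the trilinear part of the action. Integration by parts shows that $\int E\,\Upsilon^\alpha W_\alpha(\Gamma)$ is symmetric in $\Upsilon$ and $\Gamma$. The $\Gamma$ equation is therefore $W_\alpha(\Upsilon)=0$. Thus $\Upsilon$ is a flat connection, and locally $\Upsilon_\alpha={\cal D}_\alpha Y$.

For such $\Upsilon$ the bilinear term integrates to zero in any geometry, and $I_0[X,{\cal D}Y,\Theta]$ is (1-1) for the coordinates $(X,Y)$. The $\Upsilon$ equation sets $W_\alpha(\Gamma)$ proportional to $\delta I_0/\delta\Upsilon^\alpha$. It can be solved locally for $\Gamma$, uniquely up to a gauge transformation, exactly when

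$$
{\cal D}^\alpha\big(\delta I_0/\delta\Upsilon^\alpha\big)=0 .
$$

This is the $Y$ equation. Once the $\Upsilon$ equation holds, varying the other fields at fixed $\Upsilon$ or at fixed $Y$ gives the same equations. ∎

This settles the question left open in [6]. By Theorem 4 in $D+1$ dimensions, the local degrees of freedom are $D-3$ scalars, one photon and $D-2$ Majorana fermions.

## V. CONCLUDING REMARKS

The action (1-1) meets the three requirements of the introduction while keeping $Q$, $S$, $K$ and dilatations. The incompatibility asserted in [7] therefore does not hold once spinor multiplets are allowed. Compared with [5], the action is polynomial and of the lowest possible degree in the sense of Theorem 5. It also extends to the Born-Infeld case without losing super-Weyl invariance.

Our results are classical. Linear realization of supersymmetry refers to the off-shell transformation laws and to the absence of constraints proved in Theorem 4. It does not mean that a membrane solution preserves supersymmetry. As for the spinning string, $\delta\chi\propto\gamma^a\partial_aX\,\epsilon$ is nonzero on any timelike immersion.

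We do not claim that the model is equivalent to the supermembrane, or that it has a critical dimension. The free propagators following from (3-23) and the polynomial vertices of (3-11) give a starting point for studying these questions in perturbation theory.

## APPENDIX A

We derive (3-7) and (3-8). Any object with two spinor indices obeys

$$
t_{\alpha\beta}-t_{\beta\alpha}=\varepsilon_{\alpha\beta}\,t^\gamma{}_\gamma .
\tag{A-1}
$$

Since $\Psi_\alpha\cdot\Psi_\beta$ is antisymmetric, it follows that

$$
\Psi_\alpha\cdot\Psi_\beta=\tfrac12\varepsilon_{\alpha\beta}\Psi^2,\qquad \Psi^\beta\cdot\Psi_\alpha=\tfrac12\delta^\beta_\alpha\Psi^2 .
\tag{A-2}
$$

We also have $\varepsilon_\alpha{}^\beta=-\delta_\alpha^\beta$ and $v^{\alpha\beta}v'_{\alpha\beta}=-2v^av'_a$. For matrices $A_\gamma{}^\alpha=(a_0+\not{a})_\gamma{}^\alpha$ and $A'_\gamma{}^\alpha=(a'_0+\not{a}')_\gamma{}^\alpha$, with scalar parts $a_0$ and $a'_0$, this gives

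$$
A^{\gamma\alpha}A'_{\gamma\alpha}=2(a_0a'_0-a^ca'_c).
\tag{A-3}
$$

When ${\cal D}_\gamma$ acts on the undifferentiated $\Psi$ in $\Lambda^\alpha(\Psi)$, equation (3-5) gives

$$
-(\not{v}-f)\cdot(\not{v}+3f)=-\big(v^a\cdot v_a-3f\cdot f+2f\cdot\not{v}\big).
\tag{A-4}
$$

For any $\Psi$, this is the whole bosonic part of ${\cal D}_\gamma\Lambda^\alpha$. For $\Psi=\chi$, it accounts for the terms of (3-8) without an explicit $\chi$.

For the other terms put $T_{\gamma\alpha\beta}={\cal D}_\gamma{\cal D}_\alpha\chi_\beta|$. With ${\cal S}|=0$, equations (2-3) give

$$
T_{\gamma\alpha\beta}+T_{\alpha\gamma\beta}=2i{\cal D}_{\gamma\alpha}\chi_\beta,\qquad 
T_{\gamma\alpha\beta}+T_{\gamma\beta\alpha}=2i{\cal D}_{\alpha\beta}\chi_\gamma .
$$

A totally antisymmetric object with three two-valued indices vanishes, so the solution is unique:

$$
T_{\gamma\alpha\beta}=i\big({\cal D}_{\gamma\alpha}\chi_\beta+{\cal D}_{\alpha\beta}\chi_\gamma-{\cal D}_{\gamma\beta}\chi_\alpha\big).
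\tag{A-5}
$$

The remaining part of ${\cal D}_\gamma\Lambda_\alpha(\chi)$ is

$$
\begin{aligned}
Z_{\gamma\alpha}&=-\chi^\beta\cdot(2T_{\gamma\alpha\beta}-T_{\gamma\beta\alpha})\\
&=-i\chi^\beta\cdot\big(3{\cal D}_{\gamma\alpha}\chi_\beta+{\cal D}_{\alpha\beta}\chi_\gamma-3{\cal D}_{\gamma\beta}\chi_\alpha\big).
\end{aligned}
\tag{A-6}
$$

In accordance with (3-7), write $Z_{\gamma\alpha}=\varepsilon_{\gamma\alpha}\Omega'-N'_{\gamma\alpha}$. By (A-1), the antisymmetric part is

$$
Z_{\gamma\alpha}-Z_{\alpha\gamma}=4i\chi^\beta\cdot({\cal D}_{\beta\gamma}\chi_\alpha-{\cal D}_{\beta\alpha}\chi_\gamma)=4i\,\varepsilon_{\gamma\alpha}\,\chi\cdot\gamma^a{\cal D}_a\chi .
$$

Hence $\Omega'=2i\chi\cdot\gamma^a{\cal D}_a\chi$. The symmetric part gives

$$
N'_{\gamma\alpha}=i\chi^\beta\cdot\big(3{\cal D}_{\gamma\alpha}\chi_\beta-2{\cal D}_{\beta(\gamma}\chi_{\alpha)}\big).
$$

Contracting with $-\frac12(\gamma_a)^{\gamma\alpha}$, we find

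$$
N'_a=3i\chi\cdot{\cal D}_a\chi-i\chi\cdot\gamma^b\gamma_a{\cal D}_b\chi
=i\chi\cdot{\cal D}_a\chi+i\chi\cdot\gamma_a\gamma^b{\cal D}_b\chi .
\tag{A-7}
$$

Adding these terms to those from (A-4) yields (3-8).

## References

1. P. S. Howe and R. W. Tucker, J. Phys. **A 10** (1977) L155; J. Math. Phys. **19** (1978) 869 and 981.
2. E. Bergshoeff, E. Sezgin and P. K. Townsend, Phys. Lett. **B 209** (1988) 451.
3. T. Uematsu, Z. Phys. **C 29** (1985) 143; **C 32** (1986) 33.
4. A. A. Tseytlin and Z. Wang, "On world-volume supersymmetry of supermembrane action in static gauge", arXiv:2512.04948.
5. U. Lindström and M. Roček, "A super-Weyl-invariant spinning membrane", Phys. Lett. **B 218** (1989) 207.
6. B. Brinne, S. E. Hjelmeland and U. Lindström, "World-volume locally supersymmetric Born-Infeld actions", hep-th/9904175.
7. C. Castro, "Remarks on the existence of spinning membrane actions", hep-th/0007031; "A polynomial Weyl invariant spinning membrane action", hep-th/0212022.
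8. B. P. Dolan and D. H. Tchrakian, Phys. Lett. **B 198** (1987) 447.
9. S. M. Kuzenko, U. Lindström and G. Tartaglino-Mazzucchelli, "Off-shell supergravity-matter couplings in three dimensions", arXiv:1101.4013.
10. E. I. Buchbinder, J. Hutomo, S. M. Kuzenko and G. Tartaglino-Mazzucchelli, "Two-form supergravity, superstring couplings, and Goldstino superfields in three dimensions", arXiv:1710.00554.
11. S. M. Kuzenko, J. Novak and G. Tartaglino-Mazzucchelli, "Higher derivative couplings and massive supergravity in three dimensions", arXiv:1506.09063.
12. D. Butter, S. M. Kuzenko, J. Novak and G. Tartaglino-Mazzucchelli, "Conformal supergravity in three dimensions: New off-shell formulation", arXiv:1305.3132.
13. S. Deser and B. Zumino, Phys. Rev. Lett. **38** (1977) 1433; S. Samuel and J. Wess, Nucl. Phys. **B 221** (1983) 153.
14. P. K. Townsend, "D-branes from M-branes", hep-th/9512062; C. Schmidhuber, "D-brane actions", hep-th/9601003.
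15. C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, European Mathematical Society (2007), chapter 3; C. Bär, "Green-hyperbolic operators on globally hyperbolic spacetimes", Commun. Math. Phys. **333** (2015) 1585.
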